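\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\X{\mathcal{X}}
\newcommand\cR{\mathcal{R}}
\newcommand\D{\partial}
\newcommand\jb[1]{\langle #1\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Traveling waves from data on an oblique line in a model of
three-dimensional water waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study traveling waves of the Benney--Luke model at speeds for which the
profile equation has mixed type. At supercritical speed, every small $H^1$
bottom velocity on a single line, periodic or localized, extends to a global
traveling wave. This wave is unique among all waves with uniformly small
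velocity, and it obeys a nonlocal wave equation in the direction normal to the
line. This description is valid if and only if the line is not parallel to a
ray of the linear wake. On a line transverse to the direction of travel, data
of any size are attained once the speed is large enough. We also construct an
infinite-dimensional family of global waves at subcritical speeds, where there
is no spectral gap.
\end{abstract}

\noindent{\it Mathematics Subject Classification:} 76B15, 35Q35, 35M10, 35C07.

\section{Introduction}

How much freedom is there in a steady three-dimensional pattern of gravity
waves? Existence theory usually fixes a lattice of periods in advance, as in
the work of Iooss and Plotnikov \cite{IP} on the associated small divisor
problem. The linear wave equation suggests that far more patterns should
exist. A profile that translates along the $x$-axis with speed $c>1$ satisfies
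$f_{yy}=(c^2-1)f_{xx}$, so its gradient can be prescribed freely on any
noncharacteristic line. Haragus-Courcelle and Pego \cite{HP} found
parametrizations by data on a line for the linearized water wave equations and
for the KP-II equation.

Pego and Quintero \cite{PQ} proved a result of this kind for the nonlinear
isotropic model of Benney and Luke \cite{BL}. Using a center manifold of
infinite dimension and codimension, they showed that the bottom velocity on a
line determines a global traveling wave. They assume that the data are
periodic, that the line is parallel or perpendicular to the direction of
travel, that the data are small, and that the speed is supercritical. They also
remark that spatial dynamics in other directions does not appear feasible in
general. Quintero and Montes \cite{QM} carried the result over to an $abcd$
Boussinesq system, under the same four restrictions. We know of no later work
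that removes them. Oblique directions were used by Groves and Haragus \cite{GH}
for gravity-capillary waves, where the center manifold has finite dimension.

Here we go beyond each of the four restrictions. Periodicity is not needed,
and in the periodic case our constants do not depend on the period. We find
exactly which lines can carry the data. We reach data of arbitrary size at high
speed, and we obtain existence at subcritical speeds of mixed type. At
supercritical speed we also enlarge the uniqueness class to all waves with
uniformly small velocity, with no assumption of periodicity or decay.

\section{The Benney--Luke equation and its wake}

With $T$ denoting time, the equation for the bottom potential $\Phi$ is
\[
\Phi_{TT}-\Delta\Phi+\mu(a\Delta^2\Phi-b\Delta\Phi_{TT})
+\varepsilon\bigl(\Phi_T\Delta\Phi+(|\nabla\Phi|^2)_T\bigr)=0,
\]
where $a,b,\mu,\varepsilon>0$. We seek $\Phi=u(x-cT,y)$ with $c>0$. The
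substitution
$u=\varepsilon^{-1}\sqrt\mu\,\tilde u(x/\sqrt\mu,y/\sqrt\mu)$ reduces the
problem to the case $\mu=\varepsilon=1$, which we assume. The profile equation is
\begin{equation}\label{tw}
P(D)u=\Div N(\nabla u)=c\,(u_x\Delta u+2\nabla u\cdot\nabla u_x).
\end{equation}
Here $D=-i\nabla$, $N=\nabla G$ with $G(w)=\frac c2w_1|w|^2$, and $P=P_2+P_4$,
where for $\xi=(k,l)$
\[
P_2(\xi)=l^2-(c^2-1)k^2,\qquad P_4(\xi)=(k^2+l^2)(al^2-Ak^2),\qquad A=bc^2-a.
\]
A \emph{wave} is a distributional solution $u\in C^1(\R^2)$ of \eqref{tw} with
bounded gradient. We identify it with its bottom velocity $w=\nabla u$.

Throughout we assume $A>0$, so that \eqref{tw} has mixed type, and $c\ne1$.
The symbol factors as $P=-A(k^2-\omega(l)^2)(k^2+\nu(l)^2)$, where
$\omega^2,\nu^2\ge0$ are determined by
\begin{equation}\label{omnu}
A\omega^2\nu^2=l^2(1+al^2),\qquad A(\nu^2-\omega^2)=c^2-1+(A-a)l^2 .
\end{equation}
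The sum $\omega^2+\nu^2=((\nu^2-\omega^2)^2+4\omega^2\nu^2)^{1/2}$ never
vanishes, so $\omega^2$ and $\nu^2$ are real analytic. In the same way
$\omega^2/l^2$ and $\nu^2/l^2$ are analytic functions of $l^{-2}$ near
$l=\infty$, with limits $a/A$ and $1$. If $c>1$, then $\nu^2>0$, and we take the
odd analytic root $\omega=l\,((1+al^2)/(A\nu^2))^{1/2}$. If $c<1$, then
$\omega^2>0$, and we take the even positive root.

Steady linear waves have wave vectors on the two curves $k=\pm\omega(l)$. The
normals to these curves are the directions of the group velocity relative to
the pattern, that is, the rays of the wake. We define
\[
W=\text{the closure of }\{\pm\omega'(l):l\in\R\},
\]
and call a line \emph{admissible} if it is vertical or its slope is not in $W$.
Put $p_\infty=\sqrt{a/A}$, and for $c>1$ put $p_0=(c^2-1)^{-1/2}$.

\begin{Lem}\label{wake}
The set $W$ is compact and contains $p_\infty$. If $c<1$, it is an interval
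$[-p_+,p_+]$. If $c>1$, there are numbers $0<p_-\le p_+$ with
$\omega'(\R)=[p_-,p_+]$, and $\omega'(0)=p_0$. If $a=b$, then $W=\{\pm p_0\}$.
\end{Lem}

\begin{proof}
The first two statements hold because $|\omega'|\to p_\infty$ at infinity and
$\omega'$ is odd when $c<1$. Let $c>1$. Then \eqref{omnu} gives
$\omega'(0)=p_0$. Where $P=0$ we have
$bc^2k^2=b|\xi|^2(1+a|\xi|^2)/(1+b|\xi|^2)<1+a|\xi|^2$, and so for $l\neq0$
\begin{equation}\label{Pl}
0<\frac{\D_lP}{2l}=1+2a|\xi|^2-bc^2k^2\le1+2a|\xi|^2 .
\end{equation}
Since $\D_lP+\omega'\D_kP=0$ on $k=\omega(l)$, the derivative $\omega'$ never
vanishes. The function $\omega(l)-p_\infty l$ is zero at $0$ and tends to zero
at infinity. By Rolle's theorem $\omega'$ attains its limit $p_\infty$, so its
range is compact. Finally, $P=(1+a|\xi|^2)P_2$ if $a=b$.
\end{proof}

Thus at subcritical speed the wake is a Kelvin wedge about the $x$-axis. At
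supercritical speed it consists of two crossing fans that contain the Mach
lines, and both coordinate axes are admissible.

\section{Main results}

Let $\Gamma$ be a line through the origin, with unit tangent $\tau$ and normal
$n=(-\tau_2,\tau_1)$. We write $(x,y)=s\tau+tn$ and use $t$ as the time-like
variable. For $1\le L<\infty$, let $H^j_L$ be the Sobolev space of real
$L$-periodic functions of $s$, scalar or vector valued, normed by integration
over one period. Let $H^j_\infty=H^j(\R)$. The embedding
$H^1_L\subset L^\infty$ is uniform in $L$. Let $\X_L$ be the space of
$w\in C(\R,H^1_L)\cap C^1(\R,H^0_L)$ with
\[
\|w\|_\X=\sup_t\bigl(\|w(t)\|_{H^1}+\|\D_tw(t)\|_{L^2}\bigr)<\infty .
\]

\begin{Thm}[Waves from data on an admissible line]\label{main}
Let $c^2>\max(1,a/b)$ and let $\Gamma$ be admissible. There are positive
constants $\delta_0,\delta_1,C_1$, depending only on $a,b,c,\Gamma$, with
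$C_1\delta_1\le\delta_0$, such that the following hold for all $1\le L\le\infty$.
\begin{itemize}
\item[(i)] Two waves with $\sup_{\R^2}|w|\le\delta_0$ that have the same
velocity on $\Gamma$ are equal.
\item[(ii)] For each $\phi\in H^1_L$ with $\|\phi\|_{H^1}\le\delta_1$ there is a
wave $w_\phi\in\X_L$ with $w_\phi(0)=\phi$ and
$\sup|w_\phi|+\|w_\phi\|_\X\le C_1\|\phi\|_{H^1}$.
\item[(iii)] For two such data, with $\varrho=\|\phi\|_{H^1}+\|\psi\|_{H^1}$,
\[
\|w_\phi(t)-w_\psi(t)\|_{H^1}\le C_1e^{C_1\varrho|t|}\|\phi-\psi\|_{H^1}.
\]
If in addition $\phi\in H^2_L$, then $w_\phi\in C^j(\R,H_L^{2-j})$ for $j=0,1,2$.
\item[(iv)] The waves $w_\phi$ satisfy
\begin{equation}\label{red}
\D_tw=B(D_s)\D_sw+g(w)\,n .
\end{equation}
Here $B$ is the multiplier of order zero in \eqref{B}, and $g$ is a map from the
ball of radius $C_1\delta_1$ in $H^1_L$ into $H^1_L$, with $g(0)=0$ and
\begin{equation}\label{glip}
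\|g(\phi)-g(\psi)\|_{H^1}\le
C_1(\|\phi\|_{H^1}+\|\psi\|_{H^1})\|\phi-\psi\|_{H^1}.
\end{equation}
\end{itemize}
\end{Thm}

By (i), the wave inherits every period of its data, so the restriction $L\ge1$
loses nothing. Taking $L<\infty$ and $\Gamma$ a coordinate axis gives the main
theorem of \cite{PQ}. In the unscaled variables the smallness condition is
\[
\varepsilon\mu^{-1/4}\bigl(\|\phi\|_{L^2}^2+\mu\|\phi'\|_{L^2}^2\bigr)^{1/2}
\le\delta_1 .
\]
In the long-wave limit $\mu=\varepsilon\to0$, every fixed $H^1$ profile
eventually satisfies it.

The condition on $\Gamma$ is necessary. By Lemma~\ref{wake}, the three cases
below cover every inadmissible line.

\begin{Thm}[Failure on every other line]\label{sharp}
Let $c^2>\max(1,a/b)$ and let $\Gamma$ have slope $p\in W$.
\begin{itemize}
\item[(a)] If $a\ne b$ and $|p|$ equals $p_0$ or lies strictly between $p_0$ and
$p_\infty$, then statement (i) is false for every $\delta_0>0$.
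\item[(b)] If $a\ne b$ and $|p|=\omega'(l_*)$ for some $l_*\ne0$, then there is
a period $L$ for which no equation $\D_tw=\mathcal Aw+g(w)$ holds for all
sufficiently small waves in $\X_L$. Here $\mathcal A\colon H^1_L\to H^0_L$ may be
any bounded linear operator, and $g$ any vector-valued map satisfying an
estimate of the form \eqref{glip} near $0$.
\item[(c)] If $a=b$, then statement (ii) is false for all $L$, $\delta_1$ and $C_1$.
\end{itemize}
\end{Thm}

In the next two results, $cu_x$ represents the surface elevation to leading order.

\begin{Thm}[Data of arbitrary size]\label{large}
Let $\Gamma$ be any line other than the $x$-axis. There are positive constants
$c_0,\delta_2,C_2$, depending only on $a,b,\Gamma$, with the following property.
Let $1\le L\le\infty$, let $\phi\in H^1_L$ be arbitrary, and let
$c\ge c_0(1+\|\phi\|_{H^1})$. Then exactly one wave of speed $c$ in $\X_L$ satisfies
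\[
(cu_x,u_y)=\phi\ \text{ on }\Gamma,\qquad \|(cu_x,u_y)\|_\X\le\delta_2c .
\]
For this wave $\|(cu_x,u_y)\|_\X\le C_2\|\phi\|_{H^1}$.
\end{Thm}

\begin{Thm}[Subcritical speeds]\label{sub}
Let $a/b<c^2<1$ and let $\Gamma$ be admissible. There are positive constants
$\delta_3,C_3$, depending only on $a,b,c,\Gamma$, with the following property.
If $1\le L\le\infty$ and the pair of scalar functions
$(\phi_0,\phi_1)\in H^1_L\times H^0_L$ has norm at most $\delta_3$, then there is
a wave $w\in\X_L$ with
\[
(u_x,\D_tu_x)=(\phi_0,\phi_1)\ \text{ on }\Gamma,\qquad
\|w\|_\X\le C_3\|(\phi_0,\phi_1)\|_{H^1\times L^2}.
\]
\end{Thm}

We do not claim uniqueness in Theorem~\ref{sub}, and we do not treat $c=1$.

In Section~\ref{s:spec} we diagonalize the linear problem and find a direction
of translation whose conserved flux through $\Gamma$ is positive on the neutral
modes. For oblique lines this direction is not the normal to $\Gamma$. In
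Section~\ref{s:exist} we prove all three existence statements together. The idea
of trapping a solution with an indefinite energy that is coercive on the neutral
modes is taken from \cite{PQ}; see also Mielke \cite{Mi} for center manifolds in
problems of mixed type. We combine it with a compactness argument that needs no
uniform spectral gap. In Section~\ref{s:uniq} we prove uniqueness by dividing out
the elliptic factor of the symbol. The exponential weights used there are
standard in center manifold theory \cite{VI}, and working with whole solutions
rather than in a phase space is in the spirit of \cite{FS,CWW}.
Section~\ref{s:sharp} contains the proof of Theorem~\ref{sharp}.

\section{Linear analysis along a line}\label{s:spec}

\subsection{Spectral decomposition}

Write $\xi=\kappa\tau+\sigma n$ and $\jb\kappa=(1+\kappa^2)^{1/2}$. Dot products
of complex vectors are bilinear. We treat three regimes at once, with the
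following normalizations:
\[
\begin{array}{l|ccc}
 & \gamma & \rho_1=\rho_2 & \rho_3=\rho_4\\ \hline
\text{I (Theorem \ref{main})} & 1 & \kappa & \jb\kappa\\
\text{II (Theorem \ref{large}, $c$ large)} & c & \kappa & c\jb\kappa\\
\text{III (Theorem \ref{sub})} & 1 & \jb\kappa & \kappa
\end{array}
\]
Let $J=\operatorname{diag}(\gamma,1)$ in the Cartesian basis $e_1,e_2$. The
positive constants implied by $\lesssim$ and $\sim$ never depend on $\kappa$ or
$L$. In regime II they do not depend on $c$.

\begin{Lem}\label{roots}
The polynomial $\sigma\mapsto P(\kappa\tau+\sigma n)$ has degree four. Its roots
are smooth functions $\sigma_j(\kappa)$, with $\sigma_1,\sigma_2$ real and
$\sigma_4=\bar\sigma_3$. Put $\xi_j=\kappa\tau+\sigma_jn$ and
$P_j'=n\cdot\nabla P(\xi_j)$. Then
\[
\eta_j=\frac{\xi_j}{\rho_j},\qquad d_j=\frac{P_j'}{\rho_j\jb\kappa^2}
\]
extend smoothly to $\kappa=0$, and
\begin{equation}\label{sizes}
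|\sigma_j|\lesssim\jb\kappa,\quad |J\eta_j|\lesssim1,\quad
|\sigma_1-\sigma_2|\sim\frac{|\rho_1|}\gamma,\quad
|\im\sigma_3|\sim\frac{|\rho_3|}\gamma,\quad |d_j|\sim\gamma .
\end{equation}
For fixed $c$, all derivatives of positive order of $\sigma_j$ and $\eta_j$ are
bounded. There is a vector $m\in\{\pm e_1,\pm e_2\}$, equal to $\pm e_1$ in
regimes II and III, such that
\begin{equation}\label{signs}
(m\cdot\eta_j)d_j\sim1\quad(j=1,2),\qquad
|(m\cdot\eta_j)d_j|\lesssim1\quad(j=3,4).
\end{equation}
\end{Lem}

\begin{proof}
\emph{Fixed speed.} Let $\Gamma$ be admissible. The leading coefficient $P_4(n)$
is nonzero because the slope of $\Gamma$ is not $\pm p_\infty$. Also
$P_2(n)\ne0$: if $c>1$ the slope is not $\pm p_0$, and if $c<1$ the form $P_2$ is
definite.

The real zeros of $P$ are the origin and the curves $k=\pm\omega(l)$. Along these
curves $d\kappa/dl=\tau_2\pm\tau_1\omega'$, which is bounded and, by
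admissibility, bounded away from zero. So they are graphs
$\sigma=\sigma_1(\kappa)$ and $\sigma=\sigma_2(\kappa)$ over all of $\R$. They can
meet only at the origin. On them $\nabla P=\D_kP\,(1,\mp\omega')$ and
$\D_kP=\mp2A\omega(\omega^2+\nu^2)$, so
\begin{equation}\label{Pprime}
n\cdot\nabla P=\pm2A\omega(\omega^2+\nu^2)(\tau_2\pm\tau_1\omega').
\end{equation}
Hence for $\kappa\ne0$ these two roots are simple, and the other two are nonreal
and conjugate. We label them so that $\im(\sigma_3/\rho_3)>0$.

To study small and large $\kappa$, use
\[
\kappa^{-2}P(\kappa(\tau+\lambda n))=P_2(\tau+\lambda n)+\kappa^2P_4(\tau+\lambda n).
\]
The quadratic $P_2(\tau+\lambda n)$ has two simple roots, real if $c>1$ and
nonreal if $c<1$. Thus near $\kappa=0$ two of the $\sigma_j$ have the form
$\kappa\lambda(\kappa)$, with the functions $\lambda$ analytic and distinct at
$0$. These are $\sigma_1,\sigma_2$ if $c>1$ and $\sigma_3,\sigma_4$ if $c<1$. The
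other two continue the simple nonzero roots of
$P(\sigma n)=\sigma^2(P_2(n)+\sigma^2P_4(n))$. When $c>1$ these last roots are
nonreal, since each real curve meets $\kappa=0$ only at the origin.

The quartic $P_4(\tau+\lambda n)$ has two simple real roots and the roots $\pm i$.
So near each of $\pm\infty$ the four functions $\sigma_j/\kappa$ are analytic in
$1/\kappa$, with these distinct limits. These descriptions at $0$ and at infinity
give the smoothness, the derivative bounds, the first four estimates in
\eqref{sizes}, and $|\sigma_i-\sigma_j|\sim\jb\kappa$ for $i\le2<j$. The
statements about $d_j$ follow from
\begin{equation}\label{prod}
P_j'=P_4(n)\prod_{i\ne j}(\sigma_j-\sigma_i).
\end{equation}

\emph{Uniformity in regime II.} For large $c$ we have $A\sim c^2$, and
\eqref{omnu} gives $\nu^2-\omega^2\sim\jb l^2$ and
$\omega^2\nu^2\sim l^2\jb l^2/c^2$. Hence $\nu^2\sim\jb l^2$ and
$\omega/l\sim1/c$. By \eqref{Pl}, $|\omega'|=|\D_lP/\D_kP|\lesssim1/c$. As
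$\tau_2\ne0$, the line is admissible for large $c$, and $|d\kappa/dl|\sim1$ on
both curves. There $\eta_j=(l/\kappa)(\pm\omega/l,1)$. It follows that
$|J\eta_j|\lesssim1$ for $j=1,2$ and that
$|\sigma_1-\sigma_2|=|\kappa\det(\eta_1,\eta_2)|\sim|\kappa|/c$.

As $c\to\infty$, the coefficients of
$\lambda\mapsto c^{-2}\jb\kappa^{-4}P(\kappa\tau+\jb\kappa\lambda n)$ converge,
uniformly in $\kappa$, to those of
\[
-\Bigl(\frac{\tau_1\kappa}{\jb\kappa}-\tau_2\lambda\Bigr)^2
\Bigl(b\lambda^2+\frac{1+b\kappa^2}{\jb\kappa^2}\Bigr).
\]
These limits have bounded coefficients and the fixed leading coefficient
$-b\tau_2^2$. By continuity of roots, $|\sigma_3|\sim\im\sigma_3\sim\jb\kappa$.
With $|P_4(n)|\sim c^2$ and \eqref{prod}, this proves \eqref{sizes}.

\emph{Choice of $m$.} For $j=1,2$, formula \eqref{Pprime} gives
\begin{align*}
(e_1\cdot\xi_j)P_j'&=2A\omega^2(\omega^2+\nu^2)(\tau_2\pm\tau_1\omega'),\\
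(e_2\cdot\xi_j)P_j'&=2Al\omega(\omega^2+\nu^2)(\tau_1\omega'\pm\tau_2).
\end{align*}
If $|\tau_2|>p_+|\tau_1|$, take $m=(\operatorname{sgn}\tau_2)e_1$. The only other
possibility is $|\tau_2|<p_-|\tau_1|$ in regime I, and then we take
$m=(\operatorname{sgn}\tau_1)e_2$. In every regime $A\omega^2\sim\rho_1^2$ and
$\omega^2+\nu^2\sim\jb\kappa^2$, and in regime I also $l\omega\sim\rho_1^2$. So
$(m\cdot\xi_j)P_j'\sim\rho_1^2\jb\kappa^2$ on both curves, which is the first part
of \eqref{signs}. The second part follows from \eqref{sizes}.
\end{proof}

\subsection{Modal equations}

Put $\Lambda=-i(\frac12\nabla P_2+\frac14\nabla P_4)$. By Euler's identity,
$P(D)u=\Lambda(D)\cdot\nabla u$. For $z\in\C^4$ define the Hermitian form
\[
Q_\kappa(z)=\jb\kappa^2\sum_{j=1}^4(m\cdot\eta_j)\,d_j\,z_j\bar z_{j^*},
\qquad (1^*,2^*,3^*,4^*)=(1,2,4,3).
\]

\begin{Lem}\label{modal}
Fix $\kappa$. Let $\hat f(t)\in\C$ and $\hat h(t)\in\C^2$ be continuous, and
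suppose that
\begin{equation}\label{mode}
\dot z_j=i\sigma_jz_j-\frac{\hat f+i\xi_j\cdot\hat h}{\jb\kappa^2d_j},
\qquad j=1,\dots,4 .
\end{equation}
Put $\hat w=\sum\eta_jz_j$ and $D_\kappa=\kappa\tau+nD_t$. Then
\begin{gather}
D_\kappa\hat w^{\,T}=\textstyle\sum_j\xi_j\eta_j^Tz_j,\label{m1}\\
\Lambda(D_\kappa)\cdot\hat w=\hat f+iD_\kappa\cdot\hat h
\quad\text{in distributions},\label{m2}\\
\frac d{dt}Q_\kappa(z)=-2\re\Bigl[(m\cdot\hat w)\,\overline{\hat f}
-\bigl(i(m\cdot D_\kappa)\hat w\bigr)\cdot\overline{\hat h}\Bigr].\label{m3}
\end{gather}
\end{Lem}

\begin{proof}
All coefficients are continuous in $\kappa$. The case $\kappa=0$ therefore
follows from the others by letting $\kappa\to0$, with $\hat f$, $\hat h$ and an
initial value of $z$ held fixed.

Let $\kappa\ne0$. The functions $\zeta_j=z_j/(i\rho_j)$ satisfy
$(D_t-\sigma_j)\zeta_j=(\hat f+i\xi_j\cdot\hat h)/P_j'$. Since
$\sum_j\sigma_j^r/P_j'=0$ for $r=0,1,2$, the sum $\zeta=\sum\zeta_j$ has
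$D_t^r\zeta=\sum\sigma_j^r\zeta_j$ for $r\le2$. This gives
$\hat w=iD_\kappa\zeta$ and \eqref{m1}. The Lagrange polynomials
$L_j(\sigma)=P/((\sigma-\sigma_j)P_j')$ satisfy $\sum L_j=1$ and
$\sum\sigma_jL_j=\sigma$. Hence
\[
P(D_\kappa)\zeta=\sum_jL_j(D_t)(\hat f+i\xi_j\cdot\hat h)
=\hat f+iD_\kappa\cdot\hat h,
\]
which is \eqref{m2}. Finally, $\sigma_j,\eta_j,d_j$ are the conjugates of
$\sigma_{j^*},\eta_{j^*},d_{j^*}$. So the terms $i\sigma_jz_j$ in \eqref{mode} do
not contribute to the derivative of $Q_\kappa$, and
\[
\frac d{dt}Q_\kappa=-2\re\sum_j(m\cdot\eta_j)z_j
\bigl(\overline{\hat f}-i\xi_j\cdot\overline{\hat h}\bigr).
\]
Now use $(m\cdot\eta_j)\xi_j=(m\cdot\xi_j)\eta_j$ and \eqref{m1}.
\end{proof}

\section{Global existence}\label{s:exist}

\subsection{The nonlinear system and its energy}

Let $1\le L<\infty$. For $\kappa\in(2\pi/L)\Z$ put
$\hat v(\kappa)=\int_0^Lve^{-i\kappa s}ds$. Then
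\begin{equation}\label{four}
|\hat v(\kappa)|\le\|v\|_{L^1},\qquad
\|v\|_{L^2}^2=\frac1L\sum_\kappa|\hat v|^2,\qquad
\frac1L\sum_\kappa\jb\kappa^{-2}\lesssim1 .
\end{equation}
Let $Z$ be the real Hilbert space of sequences $z(\kappa)\in\C^4$ with norm
$\|z\|^2=L^{-1}\sum\jb\kappa^2|z(\kappa)|^2$, subject to the following reality
condition. Since $P$ is real and even, the map $\xi\mapsto-\bar\xi$ matches the
roots over $\kappa$ with those over $-\kappa$; at $\kappa=0$ we define the
matching by continuity. We require the vectors $\eta_jz_j$ attached to matched
roots to be complex conjugates. All the operations below respect this condition.

For $z\in Z$ define a real vector field $w$ and a real symmetric matrix field $M$ by
\[
\hat w=\sum_j\eta_jz_j,\qquad \hat M=i\sum_j\xi_j\eta_j^Tz_j .
\]
By \eqref{sizes},
\begin{equation}\label{wM}
\|Jw\|_{H^1}+\|MJ\|_{L^2}\lesssim\|z\| .
\end{equation}
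We write the right side of \eqref{tw} as $f+\Div h$, where
\begin{align*}
f&=c\,(w_1\operatorname{tr}M+2w\cdot Me_1),& h&=0&&\text{in regimes I and II},\\
f&=0,& h&=N(w)&&\text{in regime III}.
\end{align*}
The first form has a factor $cw_1$ or $cMe_1$ in each term, which gives
uniformity in $c$. The second will compensate for the absence of a spectral gap.
By \eqref{wM},
\[
\|f\|_{L^1}+\|f\|_{L^2}+\|h\|_{L^1}+\|h\|_{H^1}\lesssim\|z\|^2 .
\]
Our system is
\begin{equation}\label{sys}
\dot z_j=i\sigma_jz_j+\Theta_j(z),\qquad
\Theta_j(z)=-\frac{\hat f+i\xi_j\cdot\hat h}{\jb\kappa^2d_j}.
\end{equation}
The quadratic map $\Theta\colon Z\to Z$ is continuous, and
\begin{equation}\label{Theta}
\|\jb\kappa\Theta(z)\|\lesssim\frac{\|z\|^2}\gamma,\qquad
|\Theta_j(z)(\kappa)|\lesssim
\frac{|\im\sigma_j|}{\jb\kappa^2}\,\frac{\|z\|^2}\gamma\quad(j=3,4).
\end{equation}
The second bound uses the $L^1$ estimates. It also uses $|\im\sigma_j|\gtrsim1$
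in regimes I and II, and $|\xi_j|\lesssim|\kappa|\sim|\im\sigma_j|$ in regime III.

\begin{Lem}\label{energy}
Suppose that $z\in C(I,Z)$ solves \eqref{sys} for each $\kappa$ on an interval
$I$. Then $w\in C(I,H^1_L)\cap C^1(I,H^0_L)$, $\nabla w=M$, and $w$ is the
gradient of a solution of \eqref{tw} in the strip $t\in I$. Moreover there is a
cubic form $K$ such that
\[
\mathcal E(z)=\frac1L\sum_\kappa Q_\kappa(z(\kappa))+\int_0^LK(w)\,ds
\]
is constant on $I$, and $|\int_0^L K(w)\,ds|\lesssim\gamma^{-1}\|z\|^3$.
\end{Lem}

\begin{proof}
The regularity and the identity $\nabla w=M$ follow from \eqref{m1} and
\eqref{wM}. Since $M$ is symmetric, $w$ is a gradient, and
$f+\Div h=\Div N(w)$. So \eqref{m2} gives \eqref{tw}.

Write $\D_m=m\cdot\nabla$. Integrating \eqref{m3} in $t$ and summing over
$\kappa$, we see that the quadratic part of $\mathcal E$ has derivative
\[
-2\int_0^L\bigl((m\cdot w)f-\D_mw\cdot h\bigr)\,ds .
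\]
We have
\[
\D_mw\cdot N(w)=\D_mG(w),\qquad
(m\cdot w)\Div N(w)=\Div\bigl((m\cdot w)N(w)\bigr)-\D_mG(w),
\]
and derivatives in $s$ integrate to zero. Thus $\mathcal E$ is constant if we take
\begin{align*}
K&=2(m\cdot w)(n\cdot N(w))-2(m\cdot n)G(w)&&\text{in regimes I and II},\\
K&=-2(m\cdot n)G(w)&&\text{in regime III}.
\end{align*}
In regime II, $m=\pm e_1$ and $K$ simplifies to $\pm2cw_1^2(n\cdot w)$. In each
regime the bound now follows from \eqref{wM}.
\end{proof}

\subsection{Periodic data}

In regimes I and II put $V_j=J\eta_j$. In regime III put
$V_j=(e_1\cdot\eta_j)(1,i\sigma_j/\jb\kappa)$ and
$\phi=(\phi_0,\jb{D_s}^{-1}\phi_1)$. In all three theorems the condition on
$\Gamma$ then reads
\begin{equation}\label{data}
\sum_{j=1}^4V_jz_j(\kappa,0)=\hat\phi(\kappa).
\end{equation}
By \eqref{sizes}, and because $|e_1\cdot\eta_j|=\omega/\jb\kappa\sim1$ for
$j=1,2$ in regime III,
\begin{equation}\label{V}
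|V_j|\lesssim1,\qquad|\det(V_1,V_2)|\sim1 .
\end{equation}

\begin{Lem}\label{periodic}
There are $\delta,C>0$, independent of $L$ and, in regime II, of $c$, with the
following property. If $\|\phi\|_{H^1}\le\delta\gamma$, then \eqref{sys} and
\eqref{data} have a solution $z\in C(\R,Z)$ with
$\sup_t\|z(t)\|\le C\|\phi\|_{H^1}$.
\end{Lem}

\begin{proof}
We may assume $\phi\ne0$. Let $0<r\le\gamma$. Give $C(\R,Z)$ the topology of
locally uniform convergence, and let $\mathcal C$ be the closed convex set of $v$
with $\sup_t\|v(t)\|\le r$.

For $v\in\mathcal C$ we define a solution $z=\mathcal Zv$ of
$\dot z_j=i\sigma_jz_j+\Theta_j(v)$. For $j=3,4$ set
\[
z_j(\kappa,t)=\int_{\mp\infty}^te^{i\sigma_j(t-t')}\Theta_j(v(t'))(\kappa)\,dt'
\qquad\text{if }\pm\im\sigma_j>0 .
\]
If $\im\sigma_j=0$, which happens only for $\kappa=0$ in regime III, then
$\Theta_j=0$ and we set $z_j=0$. By \eqref{Theta} and \eqref{four},
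\begin{equation}\label{slave}
|z_j(\kappa,t)|\lesssim\frac{r^2}{\gamma\jb\kappa^2}\quad(j=3,4),\qquad
\|(z_3,z_4)(t)\|\lesssim\frac{r^2}\gamma .
\end{equation}
Next determine $z_1(0)$ and $z_2(0)$ from \eqref{data}. By \eqref{V},
\begin{equation}\label{init}
|z(\kappa,0)|\lesssim|\hat\phi(\kappa)|+\frac{r^2}{\gamma\jb\kappa^2}.
\end{equation}
Finally, for $j=1,2$ set
$z_j(t)=e^{i\sigma_jt}z_j(0)+\int_0^te^{i\sigma_j(t-t')}\Theta_j(v(t'))\,dt'$.

Fix a bounded interval of $t$. By \eqref{slave}, \eqref{init} and the first bound
in \eqref{Theta}, the part of $z(t)$ with $|\kappa|>\kappa_0$ tends to zero in
$Z$ as $\kappa_0\to\infty$, uniformly in $t$ and $v$. Each single mode is bounded
in $C^1$ uniformly in $v$, and it depends continuously on $v$ by dominated
convergence. Hence $\mathcal Z\colon\mathcal C\to C(\R,Z)$ is continuous, and by
the Arzel\`a--Ascoli theorem its image is relatively compact.

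Let $\Pi$ be the radial retraction of $Z$ onto the ball of radius $r$. The
Schauder--Tychonoff theorem states that a continuous self-map of a nonempty closed
convex subset of a Fr\'echet space has a fixed point if its image is relatively
compact. So there is $v\in\mathcal C$ with $v=\Pi z$, where $z=\mathcal Zv$.

It remains to choose $r$ so that the retraction is never active. On any interval
containing $0$ on which $\|z\|\le r$, we have $v=z$, and Lemma~\ref{energy}
applies. By \eqref{signs} and \eqref{slave}, on such an interval
\[
\|z(t)\|^2\lesssim|\mathcal E(z(t))|+\frac{r^4}{\gamma^2}+\frac{r^3}\gamma,
\qquad
|\mathcal E(z(t))|=|\mathcal E(z(0))|\lesssim\|z(0)\|^2+\frac{r^3}\gamma .
\]
Using \eqref{init} and $r\le\gamma$, we obtain
\begin{equation}\label{apriori}
\|z(t)\|^2\le C_*\bigl(\|\phi\|_{H^1}^2+r^3/\gamma\bigr)
\end{equation}
with $C_*\ge1$ independent of $r$. By \eqref{init}, we can take $C_*$ so that
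this bound holds at $t=0$ in any case. Choose $r=2\sqrt{C_*}\|\phi\|_{H^1}$, and
take $\delta$ so small that $4C_*r\le\gamma$. The right side of \eqref{apriori} is
then at most $r^2/2$. By continuity $\|z(t)\|<r$ for all $t$, so $z$ solves
\eqref{sys} on $\R$.
\end{proof}

With Lemma~\ref{energy} and \eqref{wM}, this proves the existence statements and
bounds in Theorems~\ref{main}(ii), \ref{large} and \ref{sub} when $L<\infty$.

\subsection{Localized data}

Let $L=\infty$. Approximate the data in norm by compactly supported data of no
larger norm, and extend these periodically with periods $L_i\to\infty$. The
resulting waves $w^i$ satisfy $\|Jw^i\|_\X\lesssim\|\phi\|_{H^1}$. The inequality
$\|v\|_{L^\infty}^2\lesssim\|v\|_{L^2}\|v\|_{H^1}$ shows that they are uniformly
bounded and uniformly H\"older continuous on $\R^2$. A subsequence converges
locally uniformly, and its limit $w$ is a wave because \eqref{tw} is in
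divergence form.

Differentiating $\D_t\hat w^i=i\sum\sigma_j\eta_jz_j$ once more shows that
$\D_t^2w^i$ is uniformly bounded in $H^{-1}_{L_i}$. So for
$\chi\in C_c^\infty(\R)$ the functions $t\mapsto\int w^i\chi\,ds$ converge
locally in $C^1$. It follows that $(w,\D_tw)$ is weakly continuous in
$H^1(\R)\times L^2(\R)$, obeys the same bound, and attains the data.

To obtain strong continuity, put $\Box(\xi)=al^2-Ak^2$. Since
$(1+|\xi|^2)\Box=P+\Box-P_2$,
\[
\Box(D)w=(1-\Delta)^{-1}\nabla\bigl[\Div N(w)+(\Box-P_2)(D)u\bigr].
\]
The bracket is in $L^\infty(\R,L^2)$, and $(1-\Delta)^{-1}\nabla$ has an
integrable kernel. Hence $\Box(D)w\in L^\infty(\R,L^2)$. The operator $\Box(D)$
is a one-dimensional wave operator for which $\Gamma$ is noncharacteristic.
Duhamel's formula therefore gives $w\in C(\R,H^1)\cap C^1(\R,L^2)$. This completes
the proofs of Theorem~\ref{main}(ii), of existence in Theorem~\ref{large}, and of
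Theorem~\ref{sub}.

\section{Uniqueness and evolution of the bottom velocity}\label{s:uniq}

In this section $c>1$, and we fix $\alpha>0$ with $\im\sigma_3\ge3\alpha$. In
regime II we take $\alpha$ independent of $c$. By Lemma~\ref{roots}, the factor
\[
E(\xi)=(\sigma-\sigma_3(\kappa))(\sigma-\sigma_4(\kappa))\ge9\alpha^2
\]
of $P$ is smooth, with polynomially bounded derivatives. So $E(D)$ is invertible
on tempered distributions. Every wave $u$ is tempered, and dividing \eqref{tw} by
$-P_4(n)E(D)$ gives
\[
-(D_t-\sigma_1(D_s))(D_t-\sigma_2(D_s))u=\cR N(w),\qquad
\cR=-(P_4(n)E(D))^{-1}\Div .
\]
Put $\lambda_j=\sigma_j/\kappa$ for $j=1,2$. In the basis $\tau,n$, where
$w=(u_s,u_t)$, this becomes
\begin{equation}\label{B}
\D_tw=B(D_s)\D_sw+(\cR N(w))\,n,\qquad
B=\begin{pmatrix}0&1\\-\lambda_1\lambda_2&\lambda_1+\lambda_2\end{pmatrix}.
\end{equation}
By partial fractions, $E(D)^{-1}$ and $\cR$ are convolutions in $t$ with the
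Fourier multipliers in $s$ given respectively by
\begin{equation}\label{kernels}
\frac{ie^{i\sigma_jt}}{\sigma_3-\sigma_4}
\quad\text{and}\quad
R(t,\kappa)=\frac{e^{i\sigma_jt}\,\xi_j^T}{P_4(n)(\sigma_3-\sigma_4)},
\qquad j=\begin{cases}3,&t>0,\\4,&t<0.\end{cases}
\end{equation}
Let $S(t)=\exp(it\kappa B(\kappa))$. The matrix $B$ has the real eigenvalues
$\lambda_1,\lambda_2$, with eigenvectors $\eta_1,\eta_2$. In regime I,
Lemma~\ref{roots} and \eqref{V} give
\begin{equation}\label{SR}
|S|\lesssim1,\qquad|\D_\kappa S|\lesssim\jb t,\qquad
|R|+|\D_\kappa R|\lesssim e^{-2\alpha|t|}.
\end{equation}

Let $Y=L^2(\R,\jb s^{-2}ds)$. The Fourier transform maps $Y$ onto $H^{-1}(\R)$,
so the norm of a multiplier on $Y$ is controlled by the suprema of its symbol and
of the first derivative of its symbol. Every wave $w$ is a bounded continuous
function of $t$ with values in $Y$, and so is $\cR N(w)$. Equation \eqref{B} says
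that $\D_t(S(-t)w)=S(-t)n\,\cR N(w)$ in distributions. Therefore every wave
satisfies
\begin{equation}\label{duh}
w(t)=S(t)w(0)+\int_0^tS(t-t')\,n\,(\cR N(w))(t')\,dt' .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) Let $w,\tilde w$ be two such waves. The quantity
$\Xi=\sup_te^{-\alpha|t|}\|w(t)-\tilde w(t)\|_Y$ is finite. Since
$|N(w)-N(\tilde w)|\lesssim\delta_0|w-\tilde w|$, we have by \eqref{SR}
\[
\|\cR(N(w)-N(\tilde w))(t)\|_Y\lesssim\delta_0e^{\alpha|t|}\,\Xi .
\]
Also $\int_0^{|t|}\jb{|t|-t'}e^{\alpha t'}dt'\lesssim e^{\alpha|t|}$. So
\eqref{duh} gives $\Xi\lesssim\delta_0\Xi$, and $\Xi=0$ if $\delta_0$ is small.

(iii) For $0<\beta\le\alpha$ put
$\Xi=\sup_te^{-\beta|t|}\|w_\phi(t)-w_\psi(t)\|_{H^1}$. The space $H^1_L$ is an
algebra, uniformly in $L$. By (ii) and \eqref{SR},
\begin{equation}\label{Rdiff}
\|\cR(N(w_\phi)-N(w_\psi))(t)\|_{H^1}\lesssim\varrho\,e^{\beta|t|}\,\Xi .
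\end{equation}
The group $S(t)$ is bounded on $H^1_L$, so \eqref{duh} gives
$\Xi\le C\|\phi-\psi\|_{H^1}+C\varrho\beta^{-1}\Xi$. For small nonzero data we may
take $\beta=2C\varrho$. Then $\Xi\le2C\|\phi-\psi\|_{H^1}$, which is the estimate
in (iii).

(iv) On a ball where the preceding results hold, define
$g(\phi)=(\cR N(w_\phi))(0)$. Then \eqref{Rdiff} at $t=0$ gives \eqref{glip}.
Decrease $\delta_1$ so that this ball contains the one of radius $C_1\delta_1$. By
(i), the translate $w_\phi(t+\cdot)$ is the wave with data $w_\phi(t)$. Hence
$(\cR N(w_\phi))(t)=g(w_\phi(t))$, and \eqref{B} becomes \eqref{red}.

It remains to treat $\phi\in H^2_L$. By (i), the maps $\phi\mapsto w_\phi$ and $g$
commute with translations in $s$. Applying their Lipschitz estimates to translates
shows that $w_\phi(t)$ and $g(w_\phi(t))$ are locally bounded in $H^2_L$. Then
\eqref{duh} gives $w_\phi\in C(\R,H^2_L)$, and \eqref{red} gives
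$w_\phi\in C^1(\R,H^1_L)$. Finally $\D_t\cR N(w_\phi)=\cR\D_tN(w_\phi)$ is
continuous in $H^0_L$, so $w_\phi\in C^2(\R,H^0_L)$ by \eqref{B}.
\end{proof}

\begin{proof}[Proof of uniqueness in Theorem~\ref{large}]
Let $w,\tilde w\in\X_L$ be waves with the same data and with
$\|Jw\|_\X,\|J\tilde w\|_\X\le\delta_2c$. Put $v=J(w-\tilde w)$ and
\[
\Xi=\sup_te^{-\alpha|t|}\bigl(\|v(t)\|_{H^1}+\|\D_tv(t)\|_{L^2}\bigr).
\]
Since $\Div N(w)=(cw_1)\Div w+2w\cdot\nabla(cw_1)$, we have, uniformly in $c$,
\[
\|\Div(N(w)-N(\tilde w))(t)\|_{L^2}\lesssim\delta_2c\,e^{\alpha|t|}\,\Xi .
\]
The first kernel in \eqref{kernels} is $O(\jb\kappa^{-1}e^{-3\alpha|t|})$. Also
$|P_4(n)|\sim c^2$ and $|Jn|\le c$. Hence
\[
\|Jn\,\cR(N(w)-N(\tilde w))(t)\|_{H^1}\lesssim\delta_2e^{\alpha|t|}\,\Xi .
\]
By \eqref{V} and $|\lambda_j|\lesssim1$, the matrices $JS(t)J^{-1}$ and $JBJ^{-1}$
are bounded uniformly in $c$. Now \eqref{duh} bounds $v$ and \eqref{B} bounds
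$\D_tv$, with the result $\Xi\lesssim\delta_2\Xi$. So $\Xi=0$ if $\delta_2$ is
small. Increasing $c_0$ so that $c_0\ge C_2/\delta_2$ places the wave of
Section~\ref{s:exist} in this uniqueness class.
\end{proof}

\section{Lines in the wake}\label{s:sharp}

We prove Theorem~\ref{sharp}. Parts (a) and (b) use plane waves on a uniform flow.
Let $\xi\ne0$ be real, and let $U,\vartheta\in\R$. Substitution in \eqref{tw} shows
that
\begin{equation}\label{plane}
w=Ue_1+q(kx+ly+\vartheta)\,\xi
\end{equation}
is a wave whenever $q$ is a bounded solution of
\begin{equation}\label{ode}
P_4(\xi)q''-\bigl(P_2(\xi)+2UN_1(\xi)\bigr)q=3G(\xi)q^2,\qquad
N_1(\xi)=\tfrac c2(3k^2+l^2)>0 .
\end{equation}
If $P_4(P_2+2UN_1)<0$, the origin is a center for this conservative equation, and
all solutions near it are periodic. Note also that $p_0\ne p_\infty$ when $a\ne b$.
In that case $P_2$ and $P_4$ have no common real zero except the origin.

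\begin{proof}[Proof of (a)]
Take $\xi=n$ and $\vartheta=0$. We have
\[
P_2(n)=\tau_1^2(1-p^2/p_0^2),\qquad P_4(n)=a\tau_1^2(1-p^2/p_\infty^2).
\]
If $|p|$ is strictly between $p_0$ and $p_\infty$, the origin is a center for
$U=0$. If $|p|=p_0$, it is a center for all $U$ of one sign. In either case
\eqref{ode} has arbitrarily small nonzero periodic solutions with $q(0)=0$, for
arbitrarily small $U$. The wave \eqref{plane} and the uniform flow $Ue_1$ are then
distinct, and they agree on $\Gamma$.
\end{proof}

\begin{proof}[Proof of (b)]
Formula \eqref{Pprime} holds for every line. On one of the curves $k=\pm\omega(l)$
it shows that $n\cdot\nabla P=0$ at the point $\kappa_*\tau+\sigma_*n\ne0$ where
$l=l_*$. Thus $\sigma_*$ is a multiple root of
$\sigma\mapsto P(\kappa_*\tau+\sigma n)$. We have $\kappa_*\ne0$, because a nonzero
multiple root of $\sigma^2(P_2(n)+\sigma^2P_4(n))$ would force $P_2(n)=P_4(n)=0$.
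On the other curve $|d\kappa/dl|\ge2p_-|\tau_1|>0$, so that curve supplies another
real root $\sigma_{**}\ne\sigma_*$. At both roots $P_4\ne0$.

Let $L\ge1$ be a multiple of $2\pi/|\kappa_*|$, and suppose that $\mathcal A$ and
$g$ exist. Fix a real $\sigma$ close to $\sigma_*$ or $\sigma_{**}$, and put
$\xi=\kappa_*\tau+\sigma n$. The squared linear frequency in \eqref{ode} is
\[
\Omega(U)=1-\frac{P(\xi)+2UN_1(\xi)}{P_4(\xi)} .
\]
It is strictly monotone in $U$, and it equals $1$ at $U_0=-P(\xi)/(2N_1(\xi))$. For
$U$ near $U_0$ and small $\theta>0$, the solution with $q(0)=\theta$, $q'(0)=0$ is
periodic. Its period is continuous in $U$ and tends to $2\pi/\sqrt{\Omega(U)}$ as
$\theta\to0$. By the intermediate value theorem there are values $U_\theta\to U_0$
for which the period is $2\pi$. The corresponding solutions satisfy
$q_\theta/\theta\to\cos$ in $C^1$.

The wave \eqref{plane} and the uniform flow $U_\theta e_1$ are both small in
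$\X_L$. Subtract their evolution equations at $t=0$, divide by $\theta$, and let
$\theta\to0$, using \eqref{glip}. Combining the phases $\vartheta=0$ and
$\vartheta=-\pi/2$, we find for the complexification of $\mathcal A$ that
\[
\bigl\|\mathcal A(\xi e^{i\kappa_*s})-i\sigma\xi e^{i\kappa_*s}\bigr\|_{L^2}
\le C|U_0|\le C'|P(\kappa_*\tau+\sigma n)| ,
\]
with constants independent of $\sigma$. Take the $n$-component of the Fourier
coefficient at $\kappa_*$ of the function on the left. The term with $\mathcal A$
is affine in $\sigma$, so this component is a polynomial in $\sigma$ of degree
exactly two. By the inequality it vanishes to second order at $\sigma_*$ and also
vanishes at $\sigma_{**}$. This is impossible.
\end{proof}

\begin{proof}[Proof of (c)]
Here $P=(1+a|\xi|^2)P_2$ and $P_2(n)=0$, so
$P_2(\xi)=(\tau\cdot\xi)(\tau'\cdot\xi)$ for some $\tau'\ne0$. Suppose that (ii)
holds, and choose $\phi\in H^1_L$ such that $\tau'\cdot\phi$ is not constant. As
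$\theta\to0$, the fields $w_{\theta\phi}/\theta$ are bounded in $\X_L$. Along a
subsequence they converge locally uniformly to a bounded field $\nabla u$, with
$P(D)u=0$ and $\nabla u=\phi$ on $\Gamma$. The operator $1-a\Delta$ is injective on
tempered distributions, so $P_2(D)u=0$. This says that
$\D_s(\tau'\cdot\nabla u)=0$, contrary to the choice of $\phi$.
\end{proof}

\end{document}
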